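\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Heis{\mathbb{H}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\Var{\operatorname{Var}}

\title[Quantum ergodicity by integration by parts]{An elementary proof of quantum ergodicity for contact metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Benedetto's theorem that the eigenfunctions of the subLaplacian of a closed contact metric manifold satisfy Quantum Ergodicity (QE) when the Reeb flow is ergodic. Two commutator identities between differential operators replace the Egorov theorem, and Bessel's inequality replaces the Weyl laws. The proof uses no pseudodifferential calculus, normal form, heat kernel or representation theory.
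\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

On a closed Riemannian manifold with ergodic geodesic flow, almost all the functions of a Laplace eigenbasis equidistribute. This is the Quantum Ergodicity (QE) theorem of Shnirelman, Zelditch and Colin de Verdi\`ere \cite{Shn,Zel,CdV}. Its first hypoelliptic counterpart is due to Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CdVHT}, who treated contact subLaplacians in dimension 3 and found that the relevant dynamics is the Reeb flow. The invariance of quantum limits under this flow was studied further by Arnaiz and Rivi\`ere \cite{AR} in dimension 3, and by Letrouit \cite[Appendix C]{Let} on Heisenberg quotients. Benedetto \cite{Ben} then proved QE for contact metric manifolds of every dimension. The purpose of this paper is to prove his theorem by elementary means.

Let $(M^{2d+1},\eta)$ be a closed contact manifold, with contact distribution $\cD=\ker\eta$ and Reeb vector field $R$. Let $(\phi,g)$ be a contact metric structure, so that on $\cD$
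\begin{equation}\label{eq:compat}
\phi^2=-I\quad\mbox{and}\quad g(X,\phi Y)=d\eta(X,Y).
\end{equation}
We write $\nu$ for the probability measure proportional to $|\eta\wedge(d\eta)^d|$, $\nabla$ for the gradient along $\cD$, and
\[
L=-\Delta_{sR}=\nabla^*\nabla
\]
for the subLaplacian on $L^2(M,\nu)$. By H\"ormander's theorem \cite{Hor}, its eigenfunctions are smooth and its spectrum is a sequence of eigenvalues $0\leq\lambda_0\leq\lambda_1\leq\dots\to+\infty$, listed with multiplicity.

\begin{theorem}[{\cite[Theorem 1.1]{Ben}}]\label{thm:main}
Suppose that $\nu$ is ergodic for the Reeb flow. Let $(\varphi_k)_{k\in\N}$ be any orthonormal basis of $L^2(M,\nu)$ with $L\varphi_k=\lambda_k\varphi_k$. Then there is a sequence $(k_j)_{j\in\N}$ of density one in $\N$ such that
\[
\forall a\in C(M),\quad \lim_{j\to+\infty}\int_M a\,|\varphi_{k_j}|^2\,d\nu=\int_M a\,d\nu.
\]
\end{theorem}

The proof in \cite{Ben} relies on a semiclassical calculus with operator-valued symbols. In this calculus one constructs projectors on the Landau levels, and proves an Egorov theorem on each level and microlocal Weyl laws. We do not recover these microlocal results: the point is that Theorem~\ref{thm:main} does not need them. Besides H\"ormander's theorem, we only use Darboux coordinates, the min-max principle, the mean ergodic theorem and the Koopman--von Neumann lemma.

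\subsection{Strategy of the proof}

For a smooth real function $a$, set
\[
\mu_k(a)=\int_M a\,|\varphi_k|^2\,d\nu\quad\mbox{and}\quad \Var(a)=\limsup_{n\to+\infty}\frac1n\sum_{k<n}|\mu_k(a)|^2.
\]
When the Reeb flow is ergodic, a function of mean zero is close in $L^2$ to a derivative $Rb$. It is therefore enough to prove that
\[
\Var(a)\leq C\|a\|_{L^2}^2\quad\mbox{and}\quad\Var(Rb)=0.
\]

To reach $Rb$, we commute $L$ with the contact vector field $X_b$ generated by $b$. The flow of $X_b$ changes the metric on $\cD$ in two ways: it dilates it at the rate $Rb$, and it deforms the complex structure. Accordingly, up to lower order terms,
\[
[L,X_b]=(Rb)L+B+\bar B,\quad\mbox{where}\quad [L,B]=4iRB.
\]
A commutator with $L$ has zero expectation in an eigenfunction $\varphi$ of eigenvalue $\lambda$. The first identity thus reduces the problem to $\langle B\varphi,\varphi\rangle$. The second one shows that $\langle B\varphi,\varphi\rangle$ hardly changes if one copy of $\varphi$ is averaged along the Reeb flow for a time $\tau\ll\lambda^{-1/2}$.

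On the other hand, most eigenfunctions oscillate along $R$ on the much shorter scale $\lambda^{-1}$, so this average is small. We prove this, together with the bound on $\Var(a)$, by smoothing over small boxes of the Heisenberg group.

\begin{remark}
Several ingredients come from earlier work. The reduction of QE to the vanishing variance of derivatives along the flow follows \cite{CdVHT}, where the concentration of most eigenfunctions in the Reeb direction is also proved. The closest precedent for Section~\ref{sect:invariance} is \cite{AR}. There, in dimension 3, the regime $|R|\gg\lambda^{1/2}$ is isolated, ladder operators are used, and test symbols are corrected by polynomials in the horizontal momenta divided by the Reeb momentum. The operators $X_b$ and $B$ can be seen as such corrections with the denominators cleared. Testing an eigenvalue equation against a vector field is the classical Rellich or virial argument. Lemma~\ref{lem:apriori} is a special case of the estimates of Rothschild and Stein \cite{RS}. Lemma~\ref{lem:minmax} and the first half of Lemma~\ref{lem:bessel} are weak forms of M\'etivier's Weyl law \cite{Met}, and \eqref{eq:poincare} is the standard pseudo-Poincar\'e inequality on a group \cite{SC}. We include proofs of all of these.
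\end{remark}

\subsection{Organization of the paper}

Section~\ref{sect:contact} sets up the differential operators we use and bounds the derivatives of eigenfunctions. Section~\ref{sect:invariance} proves the commutator identities and an estimate for $\mu_k(Rb)$ valid for each eigenfunction. Section~\ref{sect:qe} contains the averaged estimates and the proof of Theorem~\ref{thm:main}.

\section{Contact metric structures}\label{sect:contact}

\subsection{Notation}

The norm and scalar product of $L^2(M,\nu)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Functions and vector fields may be complex, and $\eta$, $\phi$, $g$ are extended complex-linearly. Sections of $\cD$ are called \emph{horizontal}. For horizontal $X$ and $Y$ we have $d\eta(X,Y)=-\eta([X,Y])$, as in \cite{Ben}.\footnote{With the convention of \cite{Bla}, which has a factor $1/2$, replace $g$ by $2g$ on $\cD$. This only multiplies $L$ by a constant.} By \eqref{eq:compat}, $\phi$ is skew-symmetric for $g$, and
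\begin{equation}\label{eq:brackets}
\eta([X,Y])=g(\phi X,Y),\qquad \eta([R,X])=0.
\end{equation}

The Reeb flow $\Phi_s$ preserves $\eta$, hence $\cD$ and $\nu$. The operators $U_su=u\circ\Phi_s$ therefore form a unitary group, and $R^*=-R$. The Reeb averages
\[
A_\tau=\int_0^1U_{s\tau}\,ds,\quad\tau\geq0,
\]
are contractions, and $A_0=I$.

Near any point, $\cD$ has a real orthonormal frame $(X_j,\phi X_j)_{1\leq j\leq d}$. The fields $Z_j=(X_j-i\phi X_j)/\sqrt2$ satisfy
\begin{equation}\label{eq:frame}
\phi Z_j=iZ_j,\qquad g(Z_j,Z_l)=0,\qquad g(Z_j,\bar Z_l)=\delta_{jl}.
\end{equation}

\subsection{Horizontal differential operators}

Let $\cP^m$ be the space of finite sums of operators $fV_1\cdots V_l$, with $f$ smooth, $V_1,\dots,V_l$ horizontal and $0\leq l\leq m$. By a partition of unity, membership in $\cP^m$ can be checked locally. The following facts are immediate from the Leibniz rule and \eqref{eq:brackets}.
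\begin{itemize}
\item[(i)] We have $\cP^m\cP^{m'}\subset\cP^{m+m'}$ and $[\cP^m,f]\subset\cP^{m-1}$ for smooth $f$, and $\cP^m$ is stable under formal adjoints.
\item[(ii)] Both $L$ and $R$ belong to $\cP^2$. Indeed, modulo $\cP^1$, we have locally $R\equiv[X_1,\phi X_1]$ and $L\equiv-\sum_i V_i^2$ for any real orthonormal frame $(V_i)$ of $\cD$.
\item[(iii)] If the brackets of a vector field $W$ with horizontal fields are horizontal, then $[W,\cP^m]\subset\cP^m$. This applies to $W=R$.
\end{itemize}
Set $\|u\|_1^2=\|\nabla u\|^2+\|u\|^2$. For smooth $u$ and $v$, we have $\|Pu\|\leq C\|u\|_1$ if $P\in\cP^1$, and one integration by parts gives
\begin{equation}\label{eq:form}
|\langle Pu,v\rangle|\leq C\|u\|_1\|v\|_1\quad\mbox{if } P\in\cP^2.
\end{equation}

\begin{lemma}\label{lem:rotation}
If $X$ is horizontal, then $[L,X]\equiv2(\phi X)R$ modulo $\cP^2$.
\end{lemma}

\begin{proof}
Let $(V_i)$ be a local real orthonormal frame of $\cD$. By \eqref{eq:brackets}, $[V_i,X]\equiv-g(V_i,\phi X)R$ modulo $\cP^1$. Hence, modulo $\cP^2$,
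\[
[L,X]\equiv-\sum_i\big(V_i[V_i,X]+[V_i,X]V_i\big)\equiv2\sum_ig(V_i,\phi X)V_iR=2(\phi X)R.\qedhere
\]
\end{proof}

\subsection{A priori estimates}

From here to the end of Section~\ref{sect:invariance}, $\varphi$ is any function with
\[
L\varphi=\lambda\varphi,\qquad\|\varphi\|=1,\qquad\lambda\geq1,
\]
and the constants $C$ are independent of $\varphi$ and $\lambda$.

\begin{lemma}\label{lem:apriori}
Let $m\in\{1,2\}$ and $P\in\cP^m$. Then $\|PU_s\varphi\|\leq C\lambda^{m/2}$ uniformly for $|s|\leq1$.
\end{lemma}

\begin{proof}
We begin with $s=0$. The case $m=1$ follows from $\|\varphi\|_1^2=\lambda+1$. For any differential operator $D$, we have
\begin{equation}\label{eq:energy}
\|D\varphi\|_1^2=(\lambda+1)\|D\varphi\|^2+\langle[L,D]\varphi,D\varphi\rangle.
\end{equation}
Take $D=R$. Since $[L,R]\in\cP^2$, the last term is at most $C\lambda^{1/2}\|R\varphi\|_1$ by \eqref{eq:form}, so that $\|R\varphi\|_1\leq C\lambda^{1/2}(\|R\varphi\|+1)$. Applying \eqref{eq:form} to $P=R$ gives
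\[
\|R\varphi\|^2\leq C\lambda^{1/2}\|R\varphi\|_1\leq C\lambda(\|R\varphi\|+1).
\]
Thus $\|R\varphi\|\leq C\lambda$ and $\|R\varphi\|_1\leq C\lambda^{3/2}$. Now take for $D$ a horizontal field $X$. By \eqref{eq:energy}, Lemma~\ref{lem:rotation} and \eqref{eq:form},
\[
\|X\varphi\|_1^2\leq C\lambda^2+C\lambda^{1/2}\|R\varphi\|_1+C\lambda^{1/2}\|X\varphi\|_1.
\]
Hence $\|X\varphi\|_1\leq C\lambda$, which settles the case $m=2$.

For general $s$, fix finitely many horizontal fields $W_i$ spanning $\cD$ at every point. As the flow preserves $\cD$, each horizontal $X$ satisfies $U_{-s}XU_s=\sum_ic_i(s,\cdot)W_i$ with $c_i$ smooth on $\R\times M$. So $U_{-s}PU_s$ is a combination of products of at most $m$ of the $W_i$, with coefficients bounded for $|s|\leq1$. We conclude by the case $s=0$.
\end{proof}

\section{Approximate invariance under the Reeb flow}\label{sect:invariance}

\subsection{Two commutator identities}

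The \emph{contact vector field} generated by a smooth real function $b$ is
\[
X_b=bR-\phi\nabla b.
\]
By \eqref{eq:brackets}, for every horizontal $V$,
\begin{equation}\label{eq:contactfield}
\eta([X_b,V])=-Vb+g(\nabla b,V)=0,\qquad\eta([X_b,R])=-Rb.
\end{equation}
In particular, property (iii) applies to $X_b$. For an operator $B$, we set $\bar Bu=\overline{B\bar u}$.

\begin{lemma}\label{lem:commutators}
For every $b\in C^\infty(M,\R)$, there exists $B\in\cP^2$ such that
\begin{align}
[L,X_b]&\equiv(Rb)L+B+\bar B&&\mbox{modulo }\cP^1,\label{eq:comm1}\\
[L,B]&\equiv4iRB&&\mbox{modulo }\cP^3.\label{eq:comm2}
\end{align}
\end{lemma}

\begin{proof}
Both relations are additive in $(b,B)$, so we may assume that $b$ is supported in the domain of a frame \eqref{eq:frame}. By \eqref{eq:contactfield}, we can write
\[
[X_b,Z_j]=\sum_l\big(\alpha_{jl}Z_l+\beta_{jl}\bar Z_l\big),
\]
with coefficients supported in the support of $b$. Apply $\eta$ to the Jacobi identity
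\[
[X_b,[Z_j,\bar Z_l]]=[[X_b,Z_j],\bar Z_l]+[Z_j,[X_b,\bar Z_l]].
\]
Since $[Z_j,\bar Z_l]-i\delta_{jl}R$ is horizontal, the left-hand side gives $-i\delta_{jl}Rb$ by \eqref{eq:contactfield}. The right-hand side gives $i\alpha_{jl}+i\bar\alpha_{lj}$ by \eqref{eq:brackets} and \eqref{eq:frame}. Therefore
\[
\alpha_{jl}+\bar\alpha_{lj}=-\delta_{jl}\,Rb.
\]
Set $L_0=\sum_jZ_j\bar Z_j$. Modulo $\cP^1$, we have $L\equiv-(L_0+\bar L_0)$ and
\[
[X_b,L_0]\equiv\sum_{j,l}\Big((\alpha_{jl}+\bar\alpha_{lj})Z_l\bar Z_j+\beta_{jl}\bar Z_l\bar Z_j+\bar\beta_{jl}Z_jZ_l\Big),
\]
where the first terms add up to $-(Rb)L_0$. Adding the conjugate relation, we obtain \eqref{eq:comm1} with
\[
B=\sum_{j,l}\bar\beta_{jl}(Z_jZ_l+Z_lZ_j).
\]
Finally, Lemma~\ref{lem:rotation} gives $[L,Z_j]\equiv2iZ_jR$ modulo $\cP^2$. So, for smooth $f$ and modulo $\cP^3$,
\[
[L,fZ_jZ_l]\equiv2if(Z_jRZ_l+Z_jZ_lR)\equiv4iRfZ_jZ_l,
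\]
and \eqref{eq:comm2} follows.
\end{proof}

\subsection{The invariance estimate}

The next result takes the place of the Egorov theorem.

\begin{proposition}\label{prop:invariance}
For every $b\in C^\infty(M,\R)$, there exists $C>0$ such that, for $0<\tau\leq\lambda^{-1/2}$,
\[
\left|\int_M(Rb)\,|\varphi|^2\,d\nu\right|\leq C\big(\|A_\tau\varphi\|+\tau\lambda^{1/2}+\lambda^{-1/2}\big).
\]
\end{proposition}

\begin{proof}
Since $\langle[L,X_b]\varphi,\varphi\rangle=0$, Equation~\eqref{eq:comm1} gives
\[
\lambda\int_M(Rb)\,|\varphi|^2\,d\nu=-\langle B\varphi,\varphi\rangle-\overline{\langle B\bar\varphi,\bar\varphi\rangle}+O(\lambda^{1/2}).
\]
The function $\bar\varphi$ is also an eigenfunction, and $\|A_\tau\bar\varphi\|=\|A_\tau\varphi\|$. It thus suffices to prove
\begin{equation}\label{eq:Bestimate}
|\langle B\varphi,\varphi\rangle|\leq C\lambda\|A_\tau\varphi\|+C\tau\lambda^{3/2}.
\end{equation}

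Set $G(s)=\langle B\varphi,U_s\varphi\rangle$ for $0\leq s\leq\tau$. By \eqref{eq:comm2}, $4iRB=[L,B]+P$ with $P\in\cP^3$, so that
\[
-4iG'(s)=\langle4iRB\varphi,U_s\varphi\rangle=\langle B\varphi,(L-\lambda)U_s\varphi\rangle+\langle P\varphi,U_s\varphi\rangle.
\]
The last term is $O(\lambda^{3/2})$, by one integration by parts and Lemma~\ref{lem:apriori}. For the other one, we apply the same lemma to $B$ and to $[L,R]\in\cP^2$. It gives $\|B\varphi\|\leq C\lambda$ and
\[
\|(L-\lambda)U_s\varphi\|=\left\|\int_0^sU_{-t}[L,R]U_t\varphi\,dt\right\|\leq Cs\lambda\leq C\lambda^{1/2}.
\]
Hence $|G'|\leq C\lambda^{3/2}$ on $[0,\tau]$. So $G(0)=\langle B\varphi,\varphi\rangle$ differs by $O(\tau\lambda^{3/2})$ from the mean value of $G$ on $[0,\tau]$, which is $\langle B\varphi,A_\tau\varphi\rangle$. This proves \eqref{eq:Bestimate}.
\end{proof}

\section{Quantum ergodicity}\label{sect:qe}

We now fix an eigenbasis $(\varphi_k)_{k\in\N}$ as in Theorem~\ref{thm:main}, and attach to its first $n$ elements the length scale
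\[
\hbar=n^{-1/(2d+2)}.
\]

\subsection{Weyl bounds}

Let $\Heis$ be the Heisenberg group, that is, $\R^d\times\R^d\times\R$ with the law
\[
(x,y,z)(x',y',z')=\big(x+x',\,y+y',\,z+z'+\tfrac12(x\cdot y'-y\cdot x')\big).
\]
We also write its points as $(v,z)$, with $v=(x,y)$. Lebesgue measure is invariant under inversion and under left and right translations. Let $\nabla_\Heis u$ be the vector of derivatives of $u$ along the left-invariant fields $\partial_{x_j}-\frac12y_j\partial_z$ and $\partial_{y_j}+\frac12x_j\partial_z$.

By Darboux's theorem, each point of $M$ has a neighborhood $O$ which we can identify with an open subset of $\Heis$ in such a way that
\[
\eta=dz+\tfrac12\sum_j(y_j\,dx_j-x_j\,dy_j).
\]
On $O$, we then have $R=\partial_z$, the above fields span $\cD$, and $\nu$ is a constant multiple of Lebesgue measure. We use the same multiple to define $\|\cdot\|$ on $\Heis$. After shrinking $O$, we also have $C^{-1}|\nabla u|\leq|\nabla_\Heis u|\leq C|\nabla u|$ on $O$. We call such a set a \emph{Darboux domain}, and regard elements of $C_c^\infty(O)$ as functions on both $M$ and $\Heis$. Finally, we consider the boxes
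\[
\Omega_r=(0,r)^{2d}\times(0,r^2)\subset\Heis.
\]

\begin{lemma}\label{lem:minmax}
There exists $C>0$ such that $\lambda_k\leq C\hbar^{-2}$ for all $k<n$.
\end{lemma}

\begin{proof}
The left translates $\gamma\Omega_r$, for $\gamma\in r\Z^{2d}\times r^2\Z$, are pairwise disjoint. Indeed, their projections on $\R^{2d}$ are equal or disjoint cubes, and those above a given cube are stacked with height $r^2$. For small $r$, a fixed Darboux domain contains at least $cr^{-2d-2}$ of them, with $c>0$.

Fix a nonzero $\theta\in C_c^\infty(\Omega_1)$. The left translates of $\theta(v/r,z/r^2)$ to these boxes have disjoint supports, and each of them satisfies $\|\nabla u\|\leq Cr^{-1}\|u\|$. For $n$ large, choose $r$ with $cr^{-2d-2}=n$. The min-max principle gives $\lambda_{n-1}\leq Cr^{-2}\leq C'\hbar^{-2}$.
\end{proof}

\begin{lemma}\label{lem:bessel}
Let $O$ be a Darboux domain and $\chi\in C_c^\infty(O,\R)$. Set
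\[
S_n(\tau)=\frac1n\sum_{k<n}\|A_\tau(\chi\varphi_k)\|^2.
\]
Then, with a constant $C$ independent of $\chi$,
\[
\limsup_{n\to+\infty}S_n(0)\leq C\|\chi\|^2\quad\mbox{and}\quad\lim_{n\to+\infty}S_n(\hbar^{3/2})=0.
\]
\end{lemma}

\begin{proof}
In this proof, $C$ is independent of $\chi$, $n$, $r$, $\tau$ and $\eps$. For $u\in C_c^\infty(\Heis)$, consider the smoothed function
\[
K_ru(p)=\frac1{|\Omega_r|}\int_{\Omega_r}u(pq)\,dq.
\]
Integrating along $t\mapsto p\,(tv,0)$ shows that right translation by $(v,0)$ moves $u$ by at most $|v|\,\|\nabla_\Heis u\|$ in $L^2$. Every $q\in\Omega_r$ is a product of five such elements with $|v|\leq Cr$: if $e$ and $e'$ are the unit vectors of the $x_1$ and $y_1$ axes, then
\[
(v,t^2)=(v,0)(te,0)(te',0)(-te,0)(-te',0).
\]
As right translations are unitary, it follows that
\begin{equation}\label{eq:poincare}
\|u-K_ru\|\leq Cr\|\nabla_\Heis u\|.
\end{equation}

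On $\Heis$, let $A_\tau$ denote the average along the flow of $\partial_z$. For small $\tau$, it agrees with the Reeb average on functions supported in the support of $\chi$. We have
\[
A_\tau K_ru(p)=\int_\Heis u(q)\kappa(p^{-1}q)\,dq,\quad\mbox{where}\quad\kappa(v,z)=\frac{1}{r^{2d+2}}\int_0^1\mathbf 1_{\Omega_r}(v,z-s\tau)\,ds.
\]
The function $\kappa$ is nonnegative, has integral 1, and is bounded by $r^{-2d}/\max(r^2,\tau)$. For each $p$, apply Bessel's inequality for the family $(\varphi_k)$ to the function $\chi\,\kappa(p^{-1}\cdot)$, then integrate in $p$. This gives
\begin{equation}\label{eq:bessel}
\sum_k\|A_\tau K_r(\chi\varphi_k)\|^2\leq C\|\chi\|^2\int_\Heis\kappa^2\,dq\leq\frac{C\|\chi\|^2}{r^{2d}\max(r^2,\tau)}.
\end{equation}

Next, taking the real part of $\langle\nabla\varphi_k,\nabla(\chi^2\varphi_k)\rangle=\lambda_k\|\chi\varphi_k\|^2$, we get
\begin{equation}\label{eq:ims}
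\|\nabla(\chi\varphi_k)\|^2=\lambda_k\|\chi\varphi_k\|^2+\|\varphi_k\nabla\chi\|^2.
\end{equation}
We now use $\|A_\tau u\|^2\leq2\|A_\tau K_ru\|^2+2\|u-K_ru\|^2$ with $u=\chi\varphi_k$ and $r=\eps\hbar$, where $\eps>0$. Since $n=\hbar^{-2d-2}$, Equations~\eqref{eq:poincare}--\eqref{eq:ims} and Lemma~\ref{lem:minmax} yield
\[
S_n(\tau)\leq\frac{C\|\chi\|^2}{\eps^{2d}\max(\eps^2,\tau\hbar^{-2})}+C\eps^2S_n(0)+C\eps^2\hbar^2\|\nabla\chi\|_\infty^2.
\]
For $\tau=0$, choose $\eps$ with $C\eps^2=1/2$. The middle term is absorbed by the left-hand side, and the first claim follows. For $\tau=\hbar^{3/2}$, we have $\tau\hbar^{-2}\to+\infty$ and $S_n(0)\leq\|\chi\|_\infty^2$. So $\limsup_nS_n(\hbar^{3/2})\leq C\eps^2\|\chi\|_\infty^2$ for every $\eps>0$, which is the second claim.
\end{proof}

\subsection{Variance estimates}

\begin{proposition}\label{prop:variance}
There exists $C>0$ such that, for all $a,b\in C^\infty(M,\R)$,
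\[
\Var(a)\leq C\|a\|^2\quad\mbox{and}\quad\Var(Rb)=0.
\]
\end{proposition}

\begin{proof}
Fix finitely many smooth real functions $\psi_j$, each compactly supported in a Darboux domain, with $\sum_j\psi_j^2=1$. By the Cauchy--Schwarz inequality,
\[
|\mu_k(a)|^2\leq\|a\varphi_k\|^2=\sum_j\|\psi_ja\varphi_k\|^2.
\]
The first part of Lemma~\ref{lem:bessel}, with $\chi=\psi_ja$, gives the bound on $\Var(a)$.

Now let $\tau=\hbar^{3/2}$. By Lemma~\ref{lem:minmax}, $\tau\lambda_k^{1/2}\leq C\hbar^{1/2}\leq1$ for $k<n$ and $n$ large. Apart from the finitely many indices with $\lambda_k<1$, Proposition~\ref{prop:invariance} then gives
\[
|\mu_k(Rb)|^2\leq C_b\Big(\sum_j\|A_\tau(\psi_j^2\varphi_k)\|^2+\hbar+\lambda_k^{-1}\Big),\quad k<n.
\]
The mean of the right-hand side over these $k$ tends to 0, by the second part of Lemma~\ref{lem:bessel} with $\chi=\psi_j^2$, and because $\lambda_k\to+\infty$.
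\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $a\in C^\infty(M,\R)$ have mean zero. For $T>0$, an integration by parts in $s$ shows that
\[
a=A_Ta+Rb,\quad\mbox{where}\quad b=-\int_0^T\Big(1-\frac sT\Big)U_sa\,ds.
\]
By Proposition~\ref{prop:variance},
\[
\Var(a)\leq2\Var(A_Ta)+2\Var(Rb)\leq C\|A_Ta\|^2.
\]
Since the flow is ergodic, von Neumann's mean ergodic theorem says that $A_Ta$ converges in $L^2$ to $\int_Ma\,d\nu=0$ as $T\to+\infty$. Hence $\Var(a)=0$.

Choose smooth functions $(a_l)_{l\in\N}$ dense in the unit ball of $C(M,\R)$, and set
\[
w_k=\sum_{l\in\N}2^{-l}\Big|\mu_k(a_l)-\int_Ma_l\,d\nu\Big|^2.
\]
By what precedes, the Ces\`aro means of $(w_k)$ tend to 0. The Koopman--von Neumann lemma \cite[Chapter 2, Lemma 6.2]{Pet} states that a bounded nonnegative sequence with this property tends to 0 along a sequence $(k_j)$ of density one. Thus $\mu_{k_j}(a_l)\to\int_Ma_l\,d\nu$ for every $l$. As the $\mu_k$ are probability measures, the convergence extends to all continuous functions by density and linearity. \qed

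\begin{remark}
Proposition~\ref{prop:variance} does not use ergodicity. Apply the Koopman--von Neumann lemma to $\sum_l2^{-l}|\mu_k(Rb_l)|^2$, with $(b_l)$ smooth and dense in the unit ball of $C^1(M,\R)$. This shows that, on any closed contact metric manifold, every eigenbasis has a subsequence of density one along which all weak limits of $|\varphi_k|^2\,d\nu$ are invariant under the Reeb flow. In dimension 3, this is contained in \cite[Theorem B]{CdVHT}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} V. Arnaiz and G. Rivi\`ere, \emph{Quantum limits of perturbed sub-Riemannian contact Laplacians in dimension 3}, arXiv:2306.10757.

\bibitem{Ben} L. Benedetto, \emph{Quantum ergodicity for contact metric structures}, arXiv:2507.18216.

\bibitem{Bla} D. E. Blair, \emph{Riemannian geometry of contact and symplectic manifolds}, 2nd ed., Progress in Mathematics 203, Birkh\"auser, 2010.

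\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Ergodicit\'e et fonctions propres du laplacien}, Comm. Math. Phys. 102 (1985), 497--502.

\bibitem{CdVHT} Y. Colin de Verdi\`ere, L. Hillairet and E. Tr\'elat, \emph{Spectral asymptotics for sub-Riemannian Laplacians, I: Quantum ergodicity and quantum limits in the 3-dimensional contact case}, Duke Math. J. 167 (2018), 109--174.

\bibitem{Hor} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.

\bibitem{Let} C. Letrouit, \emph{Quantum limits of sub-Laplacians via joint spectral calculus}, Doc. Math. 28 (2023), 55--104.

\bibitem{Met} G. M\'etivier, \emph{Fonction spectrale et valeurs propres d'une classe d'op\'erateurs non elliptiques}, Comm. Partial Differential Equations 1 (1976), 467--519.

\bibitem{Pet} K. Petersen, \emph{Ergodic theory}, Cambridge University Press, 1983.

\bibitem{RS} L. P. Rothschild and E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976), 247--320.

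\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, London Math. Soc. Lecture Note Series 289, Cambridge University Press, 2002.

\bibitem{Shn} A. I. Shnirelman, \emph{Ergodic properties of eigenfunctions}, Uspekhi Mat. Nauk 29 (1974), no.~6, 181--182.

\bibitem{Zel} S. Zelditch, \emph{Uniform distribution of eigenfunctions on compact hyperbolic surfaces}, Duke Math. J. 55 (1987), 919--941.

\end{thebibliography}

\end{document}
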